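\documentclass[reqno]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mb}{\partial_*}
\newcommand{\mc}{\mathcal}
\newcommand{\Sier}{\mathfrak{S}}
\newcommand{\st}{\mathbin{\underline{*}}}
\DeclareMathOperator{\depth}{depth}

\title{Morse boundaries of cusped manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Morse boundary of the fundamental group of a cusped $n$-manifold of pinched negative curvature is a direct limit of Sierpi\'nski carpets, and that its homeomorphism type depends only on $n\geq 3$. This answers a question of Charney, Cordes and Sisto. We deduce that in every dimension $n\geq 3$ exactly nine spaces occur as Morse boundaries of closed manifolds built from geometric pieces.
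\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\mb G$ of a finitely generated group \cite{CS15,Cor17} is a quasi-isometry invariant which records the geodesic rays of $G$ that behave like rays in a hyperbolic space. It is a direct limit of compact spaces, and its homeomorphism type is hard to determine once these spaces have positive dimension. Charney, Cordes and Sisto \cite{CCS23} did this for cusped hyperbolic $3$-manifolds, where the answer is a direct limit of Sierpi\'nski curves. Using their result, Zbinden \cite{Zbi22} showed that closed $3$-manifold groups have exactly nine Morse boundaries.

The argument of \cite{CCS23} is planar. It reroutes circles in $S^2$ with the quasi-arc methods of \cite{Mac08,MS20}. Its authors note that nothing similar seems to be available in higher dimensions, and they ask whether the Morse boundaries of cusped hyperbolic $n$-manifolds are all homeomorphic to one limit of higher-dimensional Sierpi\'nski curves. The closest result we know of is due to Fioravanti, Karrer, Sisto and Zbinden \cite{FKSZ}, who showed that the reduced real \v{C}ech cohomology of these boundaries vanishes below degree $n-2$ and does not vanish in degree $n-2$. We answer the question in all dimensions, and also in variable curvature. The limit in question is the \emph{$\omega$-Sierpi\'nski space} $\Sier_{n-2}$ of Definition \ref{def:sier}.

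\begin{theorem}\label{thm:main}
Let $n\geq 3$, and let $M$ be a complete non-compact Riemannian $n$-manifold of finite volume and pinched negative curvature. Then $\mb\pi_1(M)$ is homeomorphic to $\Sier_{n-2}$.
\end{theorem}

Theorem \ref{thm:general} is a more general version, which allows torsion and does not need a lower curvature bound. In particular we obtain the Morse boundary of every lattice in the isometry group of a rank one symmetric space. For instance, non-uniform lattices in $SO(2k,1)$ and in $SU(k,1)$ have homeomorphic Morse boundaries for $k\geq 2$.

The combination theorems of \cite{Zbi22} hold in every dimension, and the boundaries of the cusped pieces were the missing input for applying them. With Theorem \ref{thm:main}, the classification for $3$-manifolds extends as follows.

\begin{theorem}\label{thm:nine_light}
Let $n\geq 3$. Consider connected sums of closed $n$-manifolds, each of which is negatively curved, or has a geometric decomposition, or has a fundamental group that is virtually cyclic or has empty Morse boundary. The Morse boundaries of their fundamental groups fall into exactly nine homeomorphism types.
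\end{theorem}

Geometric decompositions are defined in Definition \ref{def:decomposition}. They include all gluings of cusped manifolds along their cusps, and the irreducible graph manifolds of \cite{FLS15}. Theorem \ref{thm:nine} lists the nine spaces and says when each one occurs.

To prove Theorem \ref{thm:main}, let $X$ be the universal cover of $M$, and let $K_t\subset\partial X\cong S^{n-1}$ be the set of endpoints of the rays from a basepoint that go at most $t$ deep into the cusps. The Morse boundary is the direct limit of the sets $K_t$. These sets can be very irregular, and we make no attempt to describe them. Instead we show that every compact set with empty interior can be moved into one of them.

\begin{theorem}\label{thm:push}
For every $t\geq 0$ there is $t'$ with the following property. If $A\subset\partial X$ is compact and nowhere dense, then there is a homeomorphism $h$ of $\partial X$ which fixes $K_t$ pointwise and satisfies $h(A)\subset K_{t'}$.
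\end{theorem}

Any two increasing sequences of nowhere dense compact sets with this property have homeomorphic direct limits, and suitably nested sequences of carpets have the property as well. Thus Theorem \ref{thm:push} implies Theorem \ref{thm:main}.

The map $h$ is an infinite composition, with one factor for each horoball. A factor finds a tiny ball that misses $A$ and inflates it until it covers the deep shadow of the horoball. The difficulty is that an infinite composition of such maps need not be injective. We have no control on the size of the tiny ball, so the factors are not uniformly Lipschitz. Their \emph{inverses}, however, can be chosen $12$-Lipschitz on a metric sphere of $X$ of the appropriate radius. A ray needs a long time to travel from deep inside one horoball to deep inside another, and during that time negative curvature separates rays by much more than the factors can undo.

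Moving a single ray out of horoballs, one horoball at a time, is a known technique; see Schroeder \cite{Sch00} and Parkkonen--Paulin \cite{PP05}. What is new here is to move all rays at once and keep them distinct. The property in Theorem \ref{thm:push} is a variant of the absorption properties of geometric topology, see \cite{GS74}, and the back-and-forth argument that exploits it is of the kind used in \cite{Sak84,CCS23}.

\subsection*{Further questions}

The results of \cite{FKSZ} apply to all groups that are hyperbolic relative to virtually nilpotent subgroups and have a sphere as Bowditch boundary. Our proof does not reach that generality, because the Lipschitz bound above comes from the Riemannian metric.

\begin{question}
Let $G$ be hyperbolic relative to infinite subgroups with empty Morse boundary, and suppose that its Bowditch boundary is $S^{n-1}$. Is $\mb G$ homeomorphic to $\Sier_{n-2}$?
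\end{question}

The flats that we cut along in Theorem \ref{thm:nine_light} have codimension one. Flats of higher codimension should lead to new spaces.

\begin{question}
Which spaces are Morse boundaries of closed non-positively curved manifolds with isolated flats?
\end{question}

\subsection*{Outline of the paper}

Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:cusped} we introduce cusped groups and express their Morse boundary as a direct limit of subsets of a sphere. In Section \ref{sec:limits} we give a criterion for two such limits to be homeomorphic and define $\Sier_{n-2}$. Section \ref{sec:map} contains the proof of Theorem \ref{thm:push}. In Section \ref{sec:main} we prove the detailed versions of Theorems \ref{thm:main} and \ref{thm:nine_light}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} Throughout, $n\geq 3$ and $m=n-1$. For an increasing family of compact spaces $K_i$, the direct limit $\varinjlim K_i$ is their union, where a set is closed if it meets every $K_i$ in a closed set. For a sequence of compact Hausdorff spaces, every compact subset of the limit lies in some $K_i$.

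\subsection{Morse boundary}

Let $G$ be a finitely generated group with a word metric $d_G$. A \emph{Morse gauge} is a function $N:[1,\infty)\times[0,\infty)\to[0,\infty)$. A quasi-geodesic $\gamma$ is \emph{$N$-Morse} if every $(\lambda,\varepsilon)$-quasi-geodesic with endpoints on $\gamma$ stays within $N(\lambda,\varepsilon)$ of $\gamma$. The stratum $\mb^NG$ is the set of $N$-Morse geodesic rays starting at the identity, up to finite Hausdorff distance, with the quotient of the compact-open topology. The \emph{Morse boundary} $\mb G$ is the direct limit of the strata.

The following facts are standard; see \cite{Cor17} and \cite[Section 2.1]{Zbi22}.

\begin{lemma}\label{lem:morse}
Fix a Morse gauge $N$ and a constant $C$. There are $N'$ and $C'$ such that the following hold.
\begin{enumerate}
\item A $(C,C)$-quasi-geodesic segment with endpoints within $C$ of an $N$-Morse geodesic is $N'$-Morse.
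\item An $N$-Morse $(C,C)$-quasi-geodesic ray starting at the identity is within Hausdorff distance $C'$ of an $N'$-Morse geodesic ray starting at the identity.
\item If $\mb G=\emptyset$, then $N$-Morse geodesic segments in $G$ have bounded length.
\item Let $\gamma_k$ and $\gamma$ be $N$-Morse rays starting at the identity. Then $[\gamma_k]\to[\gamma]$ in $\mb^NG$ if and only if there are $D$ and $\ell_k\to\infty$ such that $\gamma_k$ and $\gamma$ are $D$-close on $[0,\ell_k]$.
\end{enumerate}
\end{lemma}

A group is \emph{wide} if none of its asymptotic cones has a cut point. Wide groups have empty Morse boundary. A virtually nilpotent group that is not virtually cyclic is wide \cite{DS05}.

\subsection{Relative hyperbolicity}

Let $G$ be a finitely generated group which is hyperbolic relative to finitely many subgroups. These subgroups are finitely generated and undistorted \cite{DS05}. Let $\mc P$ be the set of their left cosets, let $\pi_P$ be a closest point projection to $P\in\mc P$, and let $\hat G$ be the Cayley graph with the elements of $\mc P$ coned off.

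\begin{theorem}[{\cite[Lemma 1.15 and Theorem 0.1]{Sis13}}]\label{thm:sisto}
There is a constant $L_0$ such that the following hold for all $x,y\in G$.
\begin{enumerate}
\item If $d_G(\pi_P(x),\pi_P(y))\geq L_0$, then every geodesic from $x$ to $y$ passes within $L_0$ of both $\pi_P(x)$ and $\pi_P(y)$.
\item If $d_G(\pi_P(x),\pi_P(y))\leq L$ for all $P\in\mc P$, then $d_G(x,y)\leq Cd_{\hat G}(x,y)+C$, where $C$ depends only on $L$ and $G$.
\end{enumerate}
\end{theorem}

\subsection{Graphs of groups}

The next results are needed only for Theorem \ref{thm:nine_light}. All graphs of groups are finite, with finitely generated vertex and edge groups.

\begin{theorem}\label{thm:combination}
Let $\mc G$ be a graph of groups with fundamental group $G$.
\begin{enumerate}
\item \cite[Theorem 1.1]{Zbi23} If the edge groups are finite and $G$ has infinitely many ends, then the homeomorphism type of $\mb G$ depends only on the set of homeomorphism types of the Morse boundaries of those vertex groups that are not virtually cyclic.
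\item \cite[Theorem 1.2]{Zbi22} Suppose that the edge groups are wide, undistorted in $G$ and of infinite index in the adjacent vertex groups. Suppose also that every edge has an endpoint whose group is hyperbolic relative to a collection containing all its adjacent edge groups. Then replacing all edge groups by the trivial group does not change the homeomorphism type of $\mb G$.
\item \cite[Theorem 1.3]{Zbi22} If $A$ and $B$ are finitely generated, $A$ is not hyperbolic, and $B$ is infinite with $\mb B=\emptyset$, then $\mb(A*B)\cong\mb(A*A)$.
\item \cite[Theorem 1.2]{CCS23} If the splitting is non-trivial and acylindrical, and the vertex groups are undistorted and have empty Morse boundary, then $\mb G$ is an $\omega$-Cantor space. So is $\mb(\Z^2*\Z^2)$.
\end{enumerate}
\end{theorem}

As in \cite{Zbi22}, for groups $A$ and $B$ that are not virtually cyclic we write $\mb A\st\mb B$ for $\mb(A*B)$. By (1), this space depends only on $\mb A$ and $\mb B$.

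\subsection{Carpets}

A \emph{tame ball} in $S^m$ is the image of a closed round ball under a homeomorphism of $S^m$. A sequence of sets is \emph{null} if their diameters tend to zero. A \emph{carpet} in $S^m$ is the complement of the interiors of a null sequence of disjoint tame balls whose union is dense. We call these closed balls the \emph{holes} of the carpet. Carpets are compact and nowhere dense. They are the $(m-1)$-dimensional Sierpi\'nski curves studied in \cite{Can73}.

We will use the following shrinking theorem, which goes back to Bean \cite{Bea67}. It holds in all dimensions; see \cite[Section 8]{Dav86} or \cite{MOR23}.

\begin{theorem}\label{thm:bean}
Let $\mc D$ be a null sequence of disjoint tame balls in $S^m$, and let $\pi:S^m\to Q$ be the quotient map that collapses each of them to a point. For every open set $U$ containing all these balls, there is a homeomorphism $S^m\to Q$ which agrees with $\pi$ outside $U$.
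\end{theorem}

\section{Cusped groups and their Morse boundary}\label{sec:cusped}

\subsection{Definition and first properties}

\begin{definition}\label{def:cusped}
A group $G$ is a \emph{cusped group of dimension $n$} if it acts properly discontinuously by isometries on a complete simply connected Riemannian $n$-manifold $X$ of sectional curvature at most $-1$, and there is a non-empty $G$-invariant family $\mc H$ of open horoballs with disjoint closures such that
\begin{enumerate}
\item $G$ acts cocompactly on $X_0=X\setminus\bigcup_{H\in\mc H}H$, and
\item the stabiliser of each $H\in\mc H$ has empty Morse boundary.
\end{enumerate}
\end{definition}

Condition (1) implies that $G$ is finitely generated and hyperbolic relative to the stabilisers of the horoballs, see \cite{Bow12,Hru10}. It also implies that the distances between distinct horoballs of $\mc H$ have a positive lower bound.

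If $M$ is as in Theorem \ref{thm:main}, then after rescaling the metric $\pi_1(M)$ is a cusped group. Indeed, (1) holds and the stabilisers are virtually nilpotent by \cite{Ebe80,Bow95}. They act cocompactly on horospheres, which are homeomorphic to $\R^{n-1}$. So they are not virtually cyclic, and hence they are wide.

\textbf{Convention:} From now on $G$ is a cusped group, with $X$ and $\mc H$ as above, and $d$ is the metric of $X$. We fix a basepoint $o\in X_0$. For $\xi\in\partial X\cong S^m$, we write $s\mapsto\xi(s)$ for the unit speed ray from $o$ to $\xi$. For $H\in\mc H$, we denote its centre by $p_H\in\partial X$ and put $r_H=d(o,H)$.

The \emph{depth} of $x\in X$ is $\depth(x)=d(x,X_0)$. For $x\in H$ it equals $d(x,\partial H)$. In particular, $p_H(r_H+u)$ lies in $H$ and has depth $u$, for every $u>0$. For $t\geq0$ define
\[
X_t=\{x\in X\mid \depth(x)\leq t\},\qquad K_t=\{\xi\in\partial X\mid \xi(s)\in X_t\text{ for all }s\geq 0\}.
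\]
The group $G$ acts cocompactly on the connected set $X_t$. Hence the orbit map $g\mapsto go$ is a quasi-isometry from $G$ to $X_t$ with its path metric.

\begin{lemma}\label{lem:basic}
For every $R$, only finitely many $H\in\mc H$ satisfy $r_H\leq R$. The centres $p_H$ are dense in $\partial X$, and each $K_t$ is compact and nowhere dense.
\end{lemma}

\begin{proof}
The open unit balls around the points $p_H(r_H+1)$ are disjoint. As $X$ is proper, this gives the first claim.

The family $\mc H$ has at least two elements. Otherwise $G$ would preserve the distance to its only element, which is unbounded on $X_0$. Let $\ell$ be the geodesic line joining the centres of two of them, and let $\xi\in\partial X$ be a point which is not a centre. The ray to $\xi$ leaves every horoball of $\mc H$ that it enters, so $\xi(s_k)\in X_0$ for some sequence $s_k\to\infty$. By cocompactness, there are translates $g_k\ell$ that pass within bounded distance of $\xi(s_k)$. By hyperbolicity, one endpoint of $g_k\ell$ has Gromov product with $\xi$ at least $s_k$, up to a bounded error. Thus $\xi$ is a limit of centres.

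Finally, $K_t$ is closed and contains no centre.
\end{proof}

\subsection{The Morse boundary as a limit of subsets of the sphere}

The description below is known, compare \cite{CCS23,FKSZ}. We prove it in order to cover Definition \ref{def:cusped} in full.

\begin{lemma}\label{lem:strata}
\leavevmode
\begin{enumerate}
\item For every gauge $N$ there is $C$ such that the orbit map sends $N$-Morse geodesics of $G$ to $(C,C)$-quasi-geodesics of $X$.
\item For every $t$ there is a gauge $N$ such that each $\xi\in K_t$ is the endpoint of the image of an $N$-Morse geodesic ray of $G$ starting at the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x,y$ lie on an $N$-Morse geodesic $\gamma$, and let $P$ be a peripheral coset with $d_G(\pi_P(x),\pi_P(y))\geq L_0$. By Theorem \ref{thm:sisto}(1), both projections are within $L_0$ of $\gamma$. Since $P$ is undistorted, a geodesic of $P$ between them is a uniform quasi-geodesic of $G$. By Lemma \ref{lem:morse}(1) it is Morse in $G$, and hence in $P$, with a gauge depending only on $N$. Its length is therefore bounded by Lemma \ref{lem:morse}(3). Theorem \ref{thm:sisto}(2) now bounds $d_G(x,y)$ linearly in terms of $d_{\hat G}(x,y)$.

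Because the horoballs are uniformly separated, the number of them met by the geodesic $[xo,yo]$ is at most linear in its length. A subsegment inside a horoball corresponds to a path of bounded length in $\hat G$, and the remaining subsegments lie in $X_0$. So $d_{\hat G}(x,y)$ is bounded linearly in terms of $d(xo,yo)$. As the orbit map is Lipschitz, this proves (1).

(2) The ray to $\xi$ is a geodesic of $X_t$. We show that it is Morse in $X_t$, with a gauge depending only on $t$. Let $q$ be a quasi-geodesic of $X_t$ with endpoints on the ray. By \cite[Lemma III.H.1.11]{BH99}, we may assume that $q$ is continuous, and that a subpath whose endpoints are at distance $D$ in $X_t$ has length at most $\lambda D+\lambda$. Here $\lambda$ depends only on the quasi-geodesic constants.

Choose $R>0$ with $\cosh R\geq 2\lambda$. By cocompactness, there is $R'$ such that points of $X_t$ at distance at most $R$ in $X$ are at distance at most $R'$ in $X_t$. Consider a maximal subpath of $q$ at $d$-distance at least $R$ from the ray, and let $\ell$ be its length. Since the curvature is at most $-1$, its closest point projection to the ray has length at most $\ell/\cosh R$. Hence
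\[
\ell\leq\lambda\bigl(2R'+\ell/\cosh R\bigr)+\lambda,
\]
and so $\ell\leq 4\lambda R'+2\lambda$. Thus $q$ stays uniformly close to the ray. Now transport the ray to $G$ by a quasi-inverse of the orbit map, and apply Lemma \ref{lem:morse}(2).
\end{proof}

\begin{proposition}\label{prop:limit}
The orbit map induces a homeomorphism $\mb G\to\varinjlim K_t$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:strata}(1), the image of an $N$-Morse ray from the identity is within Hausdorff distance $t$ of the ray to some $\xi\in\partial X$, where $t$ depends only on $N$. Since $Go\subset X_0$, we have $\xi\in K_t$. This defines a map $\Phi:\mb G\to\partial X$ with $\Phi(\mb^NG)\subset K_t$.

The action is proper, so a bound on $d(go,g'o)$ gives a bound on $d_G(g,g')$, and conversely. It follows that $\Phi$ is injective. It also follows that a sequence of $N$-Morse rays satisfies the convergence criterion of Lemma \ref{lem:morse}(4) if and only if the corresponding rays of $X$ do. In $\partial X$ that criterion also characterises convergence. So $\Phi$ restricts to a topological embedding of $\mb^NG$ in $K_t$. By Lemma \ref{lem:strata}(2), every $K_t$ is contained in the image of some stratum. Hence $\Phi$ is a bijection onto $\bigcup_tK_t$, and both $\Phi$ and $\Phi^{-1}$ are continuous for the direct limit topologies.
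\end{proof}

\section{Homeomorphisms of direct limits}\label{sec:limits}

\subsection{Absorbing sequences}

\begin{definition}
An increasing sequence $(K_i)$ of compact nowhere dense subsets of $S^m$ is \emph{absorbing} if the following holds. For every $i$ and every compact nowhere dense set $A\subset S^m$, there are an index $j>i$ and a homeomorphism $h$ of $S^m$ which fixes $K_i$ pointwise and satisfies $h(A)\subset K_j$.
\end{definition}

\begin{proposition}\label{prop:unique}
Let $(K_i)$ and $(L_j)$ be absorbing sequences in $S^m$, and let $x\in\bigcup K_i$ and $y\in\bigcup L_j$. There is a homeomorphism $\varinjlim K_i\to\varinjlim L_j$ that sends $x$ to $y$.
\end{proposition}

\begin{proof}
We construct homeomorphisms $f_k$ of $S^m$ and increasing sequences of indices $i_k$ and $j_k$ such that $f_k(K_{i_k})\subset L_{j_k}$ and
\begin{equation}\label{eq:back}
f_{k+1}=f_k\ \text{ on }K_{i_k},\qquad L_{j_k}\subset f_{k+1}(K_{i_{k+1}}).
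\end{equation}
Choose $i_1$ with $x\in K_{i_1}$, and a homeomorphism $f$ of $S^m$ with $f(x)=y$. As $(L_j)$ is absorbing, there is a homeomorphism which fixes $y$ and moves $f(K_{i_1})$ into some $L_{j_1}$. Let $f_1$ be its composition with $f$.

Suppose that $f_k$ is given. Choose a homeomorphism $h$ which fixes $K_{i_k}$ pointwise and moves $f_k^{-1}(L_{j_k})$ into some $K_{i_{k+1}}$. Put $f'=f_k\circ h^{-1}$. Then $f'=f_k$ on $K_{i_k}$, and $L_{j_k}\subset f'(K_{i_{k+1}})$. Next, choose a homeomorphism $h'$ which fixes $L_{j_k}$ pointwise and moves $f'(K_{i_{k+1}})$ into some $L_{j_{k+1}}$. Since $f'(K_{i_k})\subset L_{j_k}$, the map $f_{k+1}=h'\circ f'$ satisfies \eqref{eq:back}.

By \eqref{eq:back}, the restrictions $f_k|_{K_{i_k}}$ fit together to a bijection $\bigcup K_i\to\bigcup L_j$. It agrees with $f_k$ on $K_{i_k}$, and its inverse agrees with $f_{k+1}^{-1}$ on $L_{j_k}$. It is therefore a homeomorphism of the direct limits.
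\end{proof}

\subsection{The $\omega$-Sierpi\'nski space}

Following \cite{CCS23}, we call a sequence of carpets $C_1\subset C_2\subset\cdots$ in $S^m$ \emph{entwined} if every hole of $C_{i+1}$ is disjoint from $C_i$.

Such sequences exist. Given a carpet $C_i$, go through a countable basis of open sets of $S^m$. Whenever the $k$-th basic set misses all balls chosen so far, choose in it a closed round ball of diameter at most $1/k$ which is disjoint from $C_i$. The chosen balls are the holes of a suitable carpet $C_{i+1}$.

\begin{lemma}\label{lem:entwined}
Every entwined sequence of carpets is absorbing.
\end{lemma}

\begin{proof}
Fix $i$ and a compact nowhere dense set $A$. Let $W$ be the union of the holes of $C_{i+1}$, and let $\pi:S^m\to Q$ collapse each of these holes to a point. By Theorem \ref{thm:bean}, there is a homeomorphism $\varphi:S^m\to Q$ that agrees with $\pi$ on $C_i$. The set $E=\varphi^{-1}(\pi(W))$ is countable and disjoint from $C_i$.

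The homeomorphisms of $S^m$ that fix $C_i$ pointwise form a completely metrizable group. For each $e\in E$, the elements $g$ of this group with $e\notin g(A)$ form an open set. This set is dense, because $g(A)$ is nowhere dense and we may perturb $g$ in a small neighbourhood of $e$. By Baire's theorem, the group contains an element $g$ with $g(A)\cap E=\emptyset$.

The set $L=\pi^{-1}\bigl(\varphi(C_i\cup g(A))\bigr)$ is compact, contains $C_i$ and is disjoint from $W$. In particular $L\subset C_{i+1}$. Applying Theorem \ref{thm:bean} again, we get a homeomorphism $\psi:S^m\to Q$ that agrees with $\pi$ on $L$. Then $h=\psi^{-1}\circ\varphi\circ g$ fixes $C_i$ pointwise and maps $A$ into $L$.
\end{proof}

\begin{definition}\label{def:sier}
The \emph{$\omega$-Sierpi\'nski space} $\Sier_{m-1}$ is the direct limit of an entwined sequence of carpets in $S^m$.
\end{definition}

By Lemma \ref{lem:entwined} and Proposition \ref{prop:unique}, this space does not depend on the sequence, and it is homeomorphic to the limit of any absorbing sequence in $S^m$. The space $\Sier_1$ is the $\omega$-Sierpi\'nski curve of \cite{CCS23}.

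\begin{proposition}\label{prop:properties}
The space $\Sier_{m-1}$ has the following properties.
\begin{enumerate}
\item It is homogeneous and not compact.
\item A compact space embeds in it if and only if it is homeomorphic to a nowhere dense subset of $S^m$.
\item It is $(m-2)$-connected, and $H_{m-1}(\Sier_{m-1};\Z)\neq 0$.
\end{enumerate}
In particular, $\Sier_1,\Sier_2,\dots$ are pairwise non-homeomorphic.
\end{proposition}

\begin{proof}
Write $\Sier_{m-1}=\varinjlim C_i$. Homogeneity follows from Proposition \ref{prop:unique}. Compact subsets lie in some $C_i$, and $C_i\neq C_{i+1}$. This gives the rest of (1) and, together with Lemma \ref{lem:entwined}, it gives (2).

Let $k\leq m-2$. A map $S^k\to\Sier_{m-1}$ takes values in some $C_i$. Extend it to a map $F:D^{k+1}\to S^m$ which is smooth in the interior. The image of $F$ is compact, and it lies in the union of $C_i$ and a set of measure zero. So it is nowhere dense. Moving it into some $C_j$ while fixing $C_i$, we obtain a null-homotopy in $\Sier_{m-1}$.

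Finally, let $\Sigma$ be the boundary of a hole of $C_1$. By Baire's theorem, $\bigcup C_i$ misses a point on each side of $\Sigma$. The sphere $\Sigma$ is not null-homologous in the complement of these two points, and hence it is not null-homologous in $\Sier_{m-1}$.
\end{proof}

\section{Pushing a compact set out of the cusps}\label{sec:map}

In this section we prove Theorem \ref{thm:push} for every cusped group. We first introduce a metric on $\partial X$ for each scale. We then construct one homeomorphism for each horoball, and finally we compose them.

\subsection{Metrics on the sphere at infinity}

For $s>0$, the map $\xi\mapsto\xi(s)$ identifies $\partial X$ with the sphere $S_s\subset X$ of radius $s$ around $o$. Let $d_s$ be the metric on $\partial X$ which corresponds to the intrinsic Riemannian metric of $S_s$. It is a length metric, it induces the usual topology, and $d(\xi(s),\eta(s))\leq d_s(\xi,\eta)$.

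Since the curvature is at most $-1$, Jacobi field comparison shows that for $s\leq s'$ the radial projection $S_{s'}\to S_s$ multiplies lengths by at most $\sinh s/\sinh s'\leq e^{s-s'}$. Thus
\begin{equation}\label{eq:expand}
d_s\leq e^{s-s'}d_{s'}\qquad\text{for }0<s\leq s'.
\end{equation}

\begin{lemma}\label{lem:shadow}
Let $H\in\mc H$ and $u>1$. If the ray to $\xi$ contains a point of $H$ of depth at least $u$, then $d_{r_H+u-1}(\xi,p_H)\leq 1$.
\end{lemma}

\begin{proof}
Let $x$ be such a point, and put $y=p_H(r_H+u)$. The points of $H$ of depth at least $u$ form a closed convex set, and $y$ is the point of this set closest to $o$. So either $x=y$, or the triangle with vertices $o,y,x$ has an angle of at least $\pi/2$ at $y$. Comparison with the hyperbolic plane gives $d(y,[o,x])\leq\log(1+\sqrt2)<1$. Hence $y$ is joined to the ray to $\xi$ by a segment of length less than $1$. This segment lies outside the ball of radius $r_H+u-1$ around $o$. By \eqref{eq:expand}, its radial projection to $S_{r_H+u-1}$ has length less than $1$.
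\end{proof}

\textbf{Notation:} For the rest of this section we fix $t\geq 0$ and put
\[
T=t+4,\qquad s_H=r_H+T\quad\text{for }H\in\mc H.
\]

\begin{lemma}\label{lem:charts}
There is $a\in(0,1/2]$ such that for every $H\in\mc H$ the following holds. The injectivity radius of $S_{s_H}$ at the point $p_H(s_H)$ is greater than $2a$. On the closed ball of radius $2a$, the differential of the exponential map of $S_{s_H}$ at this point, and the inverse of that differential, have norm at most $2$.
\end{lemma}

\begin{proof}
By cocompactness, the sectional curvature of $X$ on $X_{T+3}$ is at least $-b^2$ for some $b\geq 1$. Put $\kappa=b\coth b$, $s=s_H$ and $z=p_H(s)$. Let $x\in S_s$ be within intrinsic distance $1$ of $z$. Let $y$ be the point of $[o,x]$ at distance $1$ from $x$. The unit ball around $y$ lies in $X_{T+3}$, and it touches $S_s$ from the inside at $x$. By Hessian comparison, the principal curvatures of $S_s$ at $x$ lie in $[0,\kappa]$. By the Gauss equation, the sectional curvatures of $S_s$ at $x$ lie in $[-b^2,\kappa^2]$.

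Let $\sigma$ be a unit speed geodesic of $S_s$ starting at $z$. Up to time $1/\kappa\leq 1$, its acceleration in $X$ is at most $\kappa$. As $X$ is non-positively curved, the function $f(u)=\frac12d(z,\sigma(u))^2$ satisfies $f''(u)\geq1-\kappa u$ on this interval. Also $f(0)=f'(0)=0$. So $f>0$ on $(0,1/\kappa)$, and $S_s$ has no geodesic loop at $z$ of length less than $1/\kappa$.

Rauch's comparison theorem and Klingenberg's lemma now give the statement, with $a$ depending only on $b$.
\end{proof}

\subsection{The homeomorphism associated to a horoball}

For $H\in\mc H$, let $B_H\supset B_H'\supset B_H''$ be the closed balls around $p_H$ in the metric $d_{s_H}$, of radii $2a$, $a$ and $a/2$.

\begin{lemma}\label{lem:balls}
\leavevmode
\begin{enumerate}
\item Each $B_H$ is disjoint from $K_t$.
\item If $H\neq H'$ and $B_H\cap B_{H'}\neq\emptyset$, then $|s_H-s_{H'}|\geq 6$.
\item Let $t'=T+1+\log(2/a)$. If $\xi\notin B_H''$ for all $H\in\mc H$, then $\xi\in K_{t'}$.
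\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi\in B_H$, then $\xi(s_H)$ is within $2a\leq1$ of $p_H(s_H)$. So it lies in $H$, at depth at least $T-1=t+3$. This proves (1). It also proves (2), since points of depth at least $3$ in disjoint horoballs are at least $6$ apart.

If $\xi\notin K_{t'}$, then its ray reaches depth $t'$ in some $H$. By Lemma \ref{lem:shadow} and \eqref{eq:expand}, we have $d_{s_H}(\xi,p_H)\leq e^{T+1-t'}=a/2$. This proves (3).
\end{proof}

The point of the next lemma is that the Lipschitz constant depends neither on $A$ nor on $H$.

\begin{lemma}\label{lem:shrink}
Let $H\in\mc H$, and let $A\subset\partial X$ be compact and nowhere dense. There is a homeomorphism $c$ of $\partial X$ which is the identity outside $B_H$, is $12$-Lipschitz for $d_{s_H}$, and satisfies $c(B_H')\cap A=\emptyset$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:charts} to identify $B_H$ with the ball $\{|x|\leq 2a\}$ in $\R^m$. Then $B_H'=\{|x|\leq a\}$. Choose $z\notin A$ with $|z|<a$, and put
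\[
c_1(x)=x+\Bigl(1-\frac{|x|}{2a}\Bigr)z.
\]
The map $c_1$ differs from the identity by a $\frac12$-Lipschitz map that vanishes on the boundary. So it is a $\frac32$-Lipschitz homeomorphism of $B_H$ which fixes the boundary pointwise. It sends $0$ to $z$.

Choose $\lambda\in(0,1)$ so small that $c_1(\{|x|\leq\lambda a\})$ misses $A$. Let $\theta$ be the function on $[0,2a]$ which is affine on $[0,a]$ and on $[a,2a]$, with $\theta(0)=0$, $\theta(a)=\lambda a$ and $\theta(2a)=2a$. The radial map $c_0(x)=\theta(|x|)\,x/|x|$ is a homeomorphism of $B_H$ which fixes the boundary pointwise. It is $2$-Lipschitz, because $0<\theta'\leq2$ and $\theta(r)\leq r$.

Let $c$ be $c_1\circ c_0$, extended by the identity. Then $c(B_H')$ misses $A$. The map $c$ multiplies Euclidean lengths in $B_H$ by at most $3$. By Lemma \ref{lem:charts}, it multiplies $d_{s_H}$-lengths by at most $12$. Since $d_{s_H}$ is a length metric, $c$ is $12$-Lipschitz.
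\end{proof}

\subsection{Constructing the map}

Fix a compact nowhere dense set $A\subset\partial X$. By Lemma \ref{lem:basic}, we can list the horoballs as $H_1,H_2,\dots$ so that the numbers $s_j=s_{H_j}$ are non-decreasing and tend to infinity. We write $B_j$, $B_j'$ and $B_j''$ for the balls associated to $H_j$.

Let $h_0$ be the identity. Given a homeomorphism $h_{j-1}$, apply Lemma \ref{lem:shrink} to $H_j$ and the set $h_{j-1}(A)$ to get a homeomorphism $c_j$, and put
\[
h_j=c_j^{-1}\circ h_{j-1}.
\]
Then $h_j$ fixes $K_t$ pointwise by Lemma \ref{lem:balls}(1), and
\begin{equation}\label{eq:cleared}
h_j(A)\cap B_j'=\emptyset.
\end{equation}

For $\xi\in\partial X$, write $\xi_j=h_j(\xi)$. We say that $j$ is \emph{active} for $\xi$ if $\xi_{j-1}\in B_j$. In that case $\xi_j\in B_j$ as well, so $d_{s_j}(\xi_{j-1},\xi_j)\leq 4a$. If $j$ is not active, then $\xi_j=\xi_{j-1}$.

If $j<k$ are consecutive active indices for $\xi$, then $\xi_j=\xi_{k-1}$ lies in $B_j\cap B_k$. Lemma \ref{lem:balls}(2) therefore gives
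\begin{equation}\label{eq:sparse}
s_k\geq s_j+6\qquad\text{whenever $j<k$ are both active for $\xi$.}
\end{equation}

\begin{lemma}\label{lem:converge}
The maps $h_j$ converge uniformly to a continuous map $h:\partial X\to\partial X$. For all $\xi\in\partial X$ and $j\geq 1$,
\begin{equation}\label{eq:tail}
d_{s_j}(\xi_{j-1},h(\xi))\leq 5a\qquad\text{and}\qquad d_{s_j}(\xi_j,h(\xi))\leq 5a.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:expand} and \eqref{eq:sparse},
\[
\sum_{k\geq j}d_{s_j}(\xi_{k-1},\xi_k)\ \leq\sum_{k\geq j\text{ active}}4a\,e^{s_j-s_k}\ \leq\ \frac{4a}{1-e^{-6}}\ \leq\ 5a.
\]
Measured in $d_{s_1}$, the same sum is at most $5a\,e^{s_1-s_j}$, which tends to zero independently of $\xi$. So the sequence converges uniformly, and \eqref{eq:tail} follows.
\end{proof}

Next we check that the later factors do not push $A$ back into the cusps.

\begin{lemma}\label{lem:avoid}
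We have $h(A)\subset K_{t'}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:balls}(3), it suffices to show that $h(A)$ misses every $B_j''$. Suppose that $\xi\in A$ and $h(\xi)\in B_j''$. Then $\xi_k\in B_j'$ for all large $k$, whereas $\xi_j\notin B_j'$ by \eqref{eq:cleared}. Let $k>j$ be the largest index with $\xi_{k-1}\notin B_j'$. Then $\xi_k\in B_j'$. In particular $\xi_k\neq\xi_{k-1}$, so $k$ is active for $\xi$ and $\xi_k\in B_j\cap B_k$. By Lemma \ref{lem:balls}(2) we have $s_k\geq s_j+6$. Now \eqref{eq:expand} and \eqref{eq:tail} give
\[
d_{s_j}(\xi_{k-1},h(\xi))\leq e^{-6}\,d_{s_k}(\xi_{k-1},h(\xi))\leq 5a\,e^{-6}<a/2.
\]
Since $h(\xi)\in B_j''$, this implies $\xi_{k-1}\in B_j'$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:injective}
The map $h$ is injective.
\end{lemma}

\begin{proof}
Let $\xi\neq\eta$. Put $s_0=s_1$ and $\delta_j=d_{s_j}(\xi_j,\eta_j)$, so that $\delta_0>0$. By \eqref{eq:expand},
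\[
d_{s_j}(\xi_{j-1},\eta_{j-1})\geq e^{s_j-s_{j-1}}\delta_{j-1}.
\]
If $j$ is active for neither $\xi$ nor $\eta$, then the left hand side equals $\delta_j$. In any case it is at most $12\delta_j$, because $c_j$ is $12$-Lipschitz for $d_{s_j}$ and sends $\xi_j,\eta_j$ to $\xi_{j-1},\eta_{j-1}$.

By \eqref{eq:sparse}, at most $s_j/6+1$ of the indices up to $j$ are active for $\xi$, and the same is true for $\eta$. Therefore
\[
\delta_j\ \geq\ e^{s_j-s_1}\,12^{-s_j/3-2}\,\delta_0.
\]
As $12^{1/3}<e$, it follows that $\delta_j\to\infty$. By \eqref{eq:tail} we have $d_{s_j}(h(\xi),h(\eta))\geq\delta_j-10a$, which is positive for large $j$. Hence $h(\xi)\neq h(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:push}]
By Lemmas \ref{lem:converge} and \ref{lem:injective}, $h$ is a continuous injection of the sphere $\partial X$ into itself. By invariance of domain it is a homeomorphism. It fixes $K_t$ pointwise, since every $h_j$ does. Lemma \ref{lem:avoid} gives $h(A)\subset K_{t'}$, and $t'$ does not depend on $A$.
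\end{proof}

\begin{remark}\label{rem:small}
By \eqref{eq:tail} for $j=1$ and \eqref{eq:expand}, the map $h$ moves points by at most $5a\,e^{1-T}\leq e^{-t}$ in the metric $d_1$. Thus, by increasing $t$, we can take $h$ as close to the identity as we like.
\end{remark}

\section{Proof of the main results}\label{sec:main}

We begin with the general form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:general}
If $G$ is a cusped group of dimension $n\geq 3$, then $\mb G$ is homeomorphic to $\Sier_{n-2}$. Moreover, if $G'$ is another cusped group of dimension $n$, acting on $X'$, then some homeomorphism $\mb G\to\mb G'$ is induced by a homeomorphism $\partial X\to\partial X'$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:limit}, $\mb G$ is the direct limit of the sets $K_1\subset K_2\subset\cdots$ in $\partial X\cong S^{n-1}$. These sets are compact and nowhere dense by Lemma \ref{lem:basic}, and they form an absorbing sequence by Theorem \ref{thm:push}. Lemma \ref{lem:entwined} and Proposition \ref{prop:unique} give $\mb G\cong\Sier_{n-2}$.

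For the second statement, identify $\partial X$ and $\partial X'$ with $S^{n-1}$ and run the proof of Proposition \ref{prop:unique} for the two absorbing sequences. In that proof $f_{k+1}=h'\circ f_k\circ h^{-1}$. By Remark \ref{rem:small}, the maps $h$ and $h'$ can be chosen arbitrarily close to the identity. So we can make $(f_k)$ a Cauchy sequence for a complete metric on the homeomorphism group of $S^{n-1}$. Its limit agrees with $f_k$ on $K_{i_k}$ for every $k$, and is the required homeomorphism.
\end{proof}

Theorem \ref{thm:main} follows, since we saw in Section \ref{sec:cusped} that $\pi_1(M)$ is a cusped group.

\begin{corollary}
Let $\Gamma$ be a lattice in the isometry group of a rank one symmetric space of non-compact type and real dimension $n\geq3$. Then $\mb\Gamma$ is $S^{n-1}$ if $\Gamma$ is uniform, and $\Sier_{n-2}$ otherwise.
\end{corollary}

\begin{proof}
A uniform lattice is hyperbolic with boundary $S^{n-1}$. A non-uniform lattice has a torsion-free subgroup of finite index, to which Theorem \ref{thm:main} applies.
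\end{proof}

We now turn to closed manifolds. A \emph{cusped piece} is a compact manifold obtained from a manifold as in Theorem \ref{thm:main} by removing disjoint open horoball neighbourhoods of its cusps.

\begin{definition}\label{def:decomposition}
A closed connected $n$-manifold $M$ has a \emph{geometric decomposition} if it is obtained from finitely many compact pieces with non-empty $\pi_1$-injective boundary, by gluing boundary components in pairs, so that the following hold.
\begin{enumerate}
\item Each piece is either cusped or has a fundamental group with empty Morse boundary.
\item The fundamental group of each boundary component is wide, is undistorted in $\pi_1(M)$ and has infinite index in the groups of the adjacent pieces.
\item The action of $\pi_1(M)$ on the Bass--Serre tree is acylindrical.
\end{enumerate}
\end{definition}

If all pieces are cusped, then (2) and (3) are automatic, since $\pi_1(M)$ is then hyperbolic relative to the edge groups \cite{Dah03}. The irreducible graph manifolds of \cite{FLS15} also satisfy the definition. Their pieces are products of cusped hyperbolic manifolds with tori.

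\begin{theorem}\label{thm:nine}
Let $n\geq3$, and let $M=M_1\#\cdots\#M_k$ be a connected sum of closed $n$-manifolds. Suppose that each $M_i$ is negatively curved, or has a geometric decomposition, or has a fundamental group that is virtually cyclic or has empty Morse boundary. Then $\mb\pi_1(M)$ is homeomorphic to one of the following spaces.
\begin{itemize}
\item \textbf{No negatively curved summand and no cusped piece:}
\begin{enumerate}[label=(\arabic*)]
\item the empty set, if at most one $\pi_1(M_i)$ is non-trivial and all of them have empty Morse boundary;
\item two points, if $\pi_1(M)$ is two-ended;
\item a Cantor set, if $\pi_1(M)$ is virtually free and not virtually cyclic;
\item an $\omega$-Cantor space, in the remaining cases.
\end{enumerate}
\item \textbf{A negatively curved summand and no cusped piece:}
\begin{enumerate}[label=(\arabic*),start=5]
\item $S^{n-1}$, if all other summands are simply connected;
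\item $S^{n-1}\st S^{n-1}$, if $\pi_1(M)$ is hyperbolic and we are not in case (5);
\item $S^{n-1}\st\emptyset$, if $\pi_1(M)$ is not hyperbolic.
\end{enumerate}
\item \textbf{At least one cusped piece:}
\begin{enumerate}[label=(\arabic*),start=8]
\item $\Sier_{n-2}\st\Sier_{n-2}$, if there is no negatively curved summand;
\item $S^{n-1}\st\Sier_{n-2}$, otherwise.
\end{enumerate}
\end{itemize}
These nine spaces are pairwise non-homeomorphic, and each of them occurs.
\end{theorem}

The deduction from Theorem \ref{thm:main} follows the scheme of \cite[Theorem 7.2]{Zbi22}. We replace every summand by a free product with the same Morse boundary, and then discard the factors that have no effect.

\begin{proof}
Suppose first that $M_i$ has a geometric decomposition, and consider the associated graph of groups. Its vertex groups are undistorted because its edge groups are \cite[Corollary 2.16]{FK22}. Delete the vertices of the cusped pieces. By Theorem \ref{thm:combination}(4), the fundamental group of each remaining component has empty Morse boundary if the component has no edge, and has an $\omega$-Cantor space as Morse boundary otherwise. In particular, if there is no cusped piece, then $\mb\pi_1(M_i)\cong\mb(\Z^2*\Z^2)$.

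If there is a cusped piece, collapse each of these components to a vertex. The resulting graph of groups has at least one edge, and every edge has an endpoint that belongs to a cusped piece. By Theorem \ref{thm:combination}(2), we may replace the edge groups by trivial groups. By Theorem \ref{thm:combination}(1), we may then replace every vertex group with $\omega$-Cantor boundary by $\Z^2*\Z^2$. So in both cases $\mb\pi_1(M_i)\cong\mb E_i$, where $E_i$ is a free product with infinitely many ends, and each of its factors is infinite cyclic, or is infinite with empty Morse boundary, or is the group of a cusped piece of $M_i$. By Theorem \ref{thm:main}, the factors of the last kind have Morse boundary $\Sier_{n-2}$.

For all other summands put $E_i=\pi_1(M_i)$, and let $E=E_1*\cdots*E_k$. Theorem \ref{thm:combination}(1) shows that $\mb\pi_1(M)\cong\mb E$. If $E$ does not have infinitely many ends, then we are in case (1), (2) or (5). Otherwise $\mb E$ is determined by the set
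\[
\mc T\subset\{\emptyset,\ S^{n-1},\ \Sier_{n-2}\}
\]
of Morse boundaries of those factors that are not virtually cyclic. If $\Sier_{n-2}\notin\mc T$, then the four possibilities for $\mc T$ give cases (3), (4), (6) and (7). If $\Sier_{n-2}\in\mc T$, let $A$ be the free product of the factors with non-empty Morse boundary. It is not hyperbolic, so $\mb(A*\Z^2)\cong\mb(A*A)$ by Theorem \ref{thm:combination}(3). Hence it does not matter whether $\emptyset$ belongs to $\mc T$, and we are in case (8) or (9).

To distinguish the spaces, recall that a connected subset of the Morse boundary of a free product is either a point or lies in a translate of the boundary of a factor \cite{FK22}. The spaces (1)--(4) are the totally disconnected ones, and they are told apart by cardinality and compactness. By Proposition \ref{prop:properties}, $\Sier_{n-2}$ is connected and not compact. So (8) and (9) are the only spaces with a non-compact component, and of these only (9) has a component that is a sphere. Among (5)--(7), only (5) is connected and only (7) is not compact.

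Finally, let $N$ be a closed hyperbolic $n$-manifold, let $D$ be the double of a cusped hyperbolic $n$-manifold with its cusps removed, and put $P=S^1\times S^{n-1}$. Such $N$ and $D$ exist in every dimension. The nine spaces are realised, in order, by $T^n$, $P$, $P\#P$, $T^n\#T^n$, $N$, $N\#N$, $N\#T^n$, $D$ and $D\#N$.
\end{proof}

\end{document}
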